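\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{a4wide}

\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathsf{Po}}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Bootstrap Percolation in Inhomogeneous Random Graphs\\ with Arbitrary Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with threshold $r\ge2$, each vertex of a graph is infected at the outset with probability $p$, and the infection then passes to every vertex with $r$ infected neighbours. Amini, Fountoulakis and Panagiotou proved a law of large numbers for the final number of infected vertices in an inhomogeneous random graph, assuming that the kernel has rank one and that a certain derivative does not vanish.

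We remove both hypotheses. For every integrable kernel we determine all possible limits of the final infected fraction. For square-integrable kernels and independent vertex types, the law of large numbers holds if and only if the least solution of a fixed-point equation is continuous at $p$, and each jump takes place in a window of width $\Theta(n^{-1/2})$. The exponent 2 is optimal: for a kernel that lies in every $L^s$ with $s<2$, the law of large numbers fails on a whole interval of values of $p$. For Chung--Lu graphs we find the limit law in all cases, including the critical one, with only a first moment assumption on the weights.
\end{abstract}

\section{Introduction}

Fix an integer $r\ge 2$ and a graph on the vertex set $[n]$. In \emph{bootstrap percolation} with threshold $r$, a set $\Ao$ of \emph{seeds} is infected at the start, and in each round the infection passes to all vertices that have $r$ or more infected neighbours. No vertex recovers. We write $\Af$ for the set of vertices that are ever infected. Throughout, each vertex is a seed with probability $p$, independently of the other vertices and of the graph.

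The process goes back to Chalupa, Leath and Reich~\cite{CLR}. It has been analysed on random regular graphs~\cite{BP}, on graphs with given degrees~\cite{Am} and on $G(n,c/n)$~\cite{JLTV}. In each case $|\Af|/n$ is governed by the least solution of a fixed-point equation, and this solution may jump as $p$ varies. Amini, Fountoulakis and Panagiotou~\cite{AFP} proved a law of large numbers of this kind for Chung--Lu graphs, which are inhomogeneous random graphs with a kernel of rank one. They assumed that a derivative at the least fixed point is negative, and left the remaining case open.

Detering, Meyer-Brandis and Panagiotou~\cite{DMP} obtained a version for directed graphs of rank one with vertex-dependent thresholds. With Ritter~\cite{DMPR} they went on to directed models of finite rank. There they bound the final size from both sides in terms of two distinguished roots of a finite system of equations, which gives a law of large numbers whenever these roots coincide. For unbounded rank, the strongest result we know is that of Detering and Lin~\cite{DL}, again for directed graphs. It needs a continuous kernel on a compact space and a condition on the Fr\'echet derivative at the least fixed point. They ask under which growth conditions unbounded kernels can be allowed.

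For the $k$-core, limit theorems at continuity points were proved in~\cite{Rio,BCZ}. Dhara, Pandey and Schulman~\cite{DPS} reduce laws of large numbers for general cascades to a locality condition. They report that a companion paper of Chatterjee, Dhara and Schulman verifies it for inhomogeneous random graph models. We have not seen that paper, which may overlap with the sufficiency half of Theorem~\ref{thm:tame} below. Fluctuations have been studied for graphs with given degrees~\cite{ABC} and for nearly homogeneous graphs of growing degree~\cite{Rod}.

In this paper we allow any sequence of graphs with independent edges whose edge probabilities converge in the cut metric to an integrable kernel. We show that the possible limits of $|\Af|/n$ correspond exactly to those fixed points that can be reached from zero along a continuous increasing path of subsolutions. For a class of kernels that contains all of $L^2$ and all kernels of rank one, the limit is unique precisely when the least fixed point is continuous in $p$. For $L^2$ kernels we also find the order of the critical window. Below $L^2$ the picture changes, because a bounded number of seeds can start an infection that spreads through all scales of the graph. This answers the question of Detering and Lin on the scale of $L^s$ spaces. Finally, we settle the case left open in~\cite{AFP} by giving the limit law for every regular weight sequence. For kernels of higher rank we do not identify the limit law at a jump.

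\paragraph{Notation}
An event holds \emph{with high probability} (w.h.p.) if its probability tends to 1 as $n\to\infty$. The symbols $\pto$, $o_p$ and $O_p$ have their usual meaning, $x_n\ll y_n$ means $x_n=o(y_n)$, and $x_+=\max\{x,0\}$. Subsets of $[0,1]$ and functions on it are measurable and are considered up to null sets. We write $|B|$ for the Lebesgue measure of $B\subseteq[0,1]$.

\section{Models and Results}

\subsection{Inhomogeneous Random Graphs}

A \emph{kernel} is a symmetric integrable function $\kappa:[0,1]^2\to[0,\infty)$. We put
\[
Tg(x)=\int_0^1\kappa(x,y)g(y)\,dy,\qquad d=T1 .
\]
Thus $d(x)$ is the expected degree of a vertex of type $x$. The operators of kernels $\kappa_n,\kappa',\dots$ are denoted by $T_n,T',\dots$.

Let $P_n=(p_{uv})$ be a symmetric $n\times n$ matrix with entries in $[0,1]$ and zero diagonal. The graph $G(P_n)$ contains each edge $uv$ independently with probability $p_{uv}$. We write $P_n\to\kappa$ if there are partitions of $[0,1]$ into sets $I_1,\dots,I_n$ of measure $1/n$ such that the kernel $\kappa_n$ equal to $np_{uv}$ on $I_u\times I_v$ satisfies
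\begin{equation}\label{eq:cut}
\sup_{|g|\le1}\|T_ng-Tg\|_1\to0 .
\end{equation}
This is convergence in the cut metric, as used by Bollob\'as, Janson and Riordan~\cite{BJR2}. It is implied by $\|\kappa_n-\kappa\|_1\to0$. Every kernel is such a limit: take intervals $I_v$ and $p_{uv}=\min\{1,n\int_{I_u\times I_v}\kappa\}$ for $u\ne v$.

In the graph $G(n,\kappa)$, the vertices have independent uniform types $x_1,\dots,x_n\in[0,1]$, and $p_{uv}=\min\{1,\kappa(x_u,x_v)/n\}$ for $u\neq v$. These random matrices converge to $\kappa$ in probability, as do those of the general model of~\cite{BJR1}; see \cite[Section~1]{BJR2}. By conditioning on the types, Theorem~\ref{thm:all}(a) below applies to both.

\subsection{Accessible Fixed Points}

For $s\ge0$ let
\[
\psi(s)=\PP(\Po(s)\ge r),\qquad H_p(s)=p+(1-p)\psi(s).
\]
A \emph{fixed point} is a function $g:[0,1]\to[0,1]$ with $g=H_p(Tg)$. The iterates $h_0=0$, $h_{k+1}=H_p(Th_k)$ increase to a fixed point $\hat g_p$, by monotone convergence. By induction, $\hat g_p$ lies below every $g$ with $g\ge H_p(Tg)$. We set
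\[
\rho(p)=\int_0^1\hat g_p .
\]
The function $\rho$ is non-decreasing. It is left-continuous, since $\lim_{q\uparrow p}\hat g_q$ is a fixed point for $p$ that lies below $\hat g_p$.

\begin{definition}
A family $(g_t)_{t\in[0,1]}$ of functions $[0,1]\to[0,1]$ is an \emph{admissible path} if it is non-decreasing and $L^1$-continuous in $t$, $g_0=0$, and $g_t\le H_p(Tg_t)$ for all $t$. A fixed point $g$ is \emph{accessible} if $g=g_1$ for some admissible path. We let $R(\kappa,p)$ be the set of integrals $\int g$ of accessible fixed points.
\end{definition}

Every $g$ between $h_k$ and $h_{k+1}$ satisfies $g\le H_p(Tg)$. Linear interpolation of the iterates therefore shows that $\hat g_p$ is accessible, and so $\min R(\kappa,p)=\rho(p)$.

\subsection{Results}

Our first theorem makes no assumption on the kernel.

\begin{theorem}\label{thm:all}
Let $\kappa$ be a kernel.
\begin{enumerate}
\item[(a)] Let $P_n\to\kappa$ and $p_n\to p\in[0,1)$. For the process on $G(P_n)$ with seed probability $p_n$,
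\[
\operatorname{dist}\big(n^{-1}|\Af|,\,R(\kappa,p)\big)\pto0 .
\]
\item[(b)] Let $p\in(0,1)$ and $z\in R(\kappa,p)$. There are matrices $P_n\to\kappa$ such that, with seed probability $p$, we have $n^{-1}|\Af|\pto z$.
\end{enumerate}
\end{theorem}

Thus the law of large numbers holds for all sequences $P_n\to\kappa$ if and only if $R(\kappa,p)$ is a single point. For a large class of kernels this can be read off from $\rho$. Call $\kappa$ \emph{tame} if it is square-integrable on $\{d\le K\}\times\{d\le K\}$ for every $K<\infty$. Kernels in $L^2$ are tame. So are all kernels $w(x)w(y)$ with $0\le w\in L^1$, the kernels $c/\max\{x,y\}$, and finite sums of tame kernels.

\begin{theorem}\label{thm:tame}
If $\kappa$ is tame and $p\in[0,1)$, then $\sup R(\kappa,p)=\rho(p+)$. Consequently, for $p\in(0,1)$, we have $n^{-1}|\Af|\pto\rho(p)$ for all sequences $P_n\to\kappa$ if and only if $\rho$ is continuous at $p$.
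\end{theorem}

In particular, at most countably many values of $p$ are exceptional. For square-integrable kernels we can say how sharp the jumps are.

\begin{theorem}\label{thm:window}
Let $\kappa\in L^2$ and $p_n\to p\in(0,1)$. Consider the process on $G(n,\kappa)$ with seed probability $p_n$.
\begin{enumerate}
\item[(a)] If $n^{-1/2}\ll\eps_n\ll1$, then w.h.p.
\[
\rho(p_n-\eps_n)-\eps_n\;\le\; n^{-1}|\Af|\;\le\;\rho(p_n+\eps_n)+\eps_n .
\]
\item[(b)] Suppose that $\rho(p+)>\rho(p)$ and $p_n=p+O(n^{-1/2})$. For every $\eta>0$, each of the events $n^{-1}|\Af|<\rho(p)+\eta$ and $n^{-1}|\Af|>\rho(p+)-\eta$ has probability bounded away from $0$ for large $n$.
\end{enumerate}
\end{theorem}

So the scale $n^{-1/2}$ is optimal, and at a jump the law of large numbers fails for $G(n,\kappa)$ itself. One might expect continuity of $\rho$ to suffice for every kernel. This is false, and the exponent 2 cannot be lowered.

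\begin{theorem}\label{thm:example}
There are $p_0\in(0,1/24)$ and a kernel $\kappa$, with $d$ bounded and $\kappa\in L^s$ for all $s<2$, such that the following holds for every $p\in(0,p_0]$. In $G(n,\kappa)$, each of the events $|\Af|\le3pn$ and $|\Af|\ge n/8$ has probability bounded away from $0$ for large $n$.
\end{theorem}

\subsection{Regular Weight Sequences}

We now turn to the setting of~\cite{AFP}. The vertices have positive weights $w_v=w_v(n)$ with sum $\ell_n$, and the \emph{Chung--Lu graph}~\cite{CL} has $p_{uv}=\min\{1,w_uw_v/\ell_n\}$. We call the weights \emph{regular} if their empirical distribution converges weakly to the law of a random variable $W$, and $\ell_n/n\to\EE W\in(0,\infty)$. The lower bound on the weights that is assumed in~\cite{AFP} is not needed. For $p\in(0,1)$ put
\[
f(y)=\frac{\EE[WH_p(Wy)]}{\EE W}-y,\qquad \alpha(y)=\EE[H_p(Wy)] .
\]
The function $f$ is analytic on $(0,\infty)$, because $1-\psi(Wz)$ is uniformly bounded for $z$ in a compact subset of $\{\operatorname{Re}z>0\}$. It is positive on $[0,p)$ and negative at $1$. Hence it has finitely many zeros in $[0,1]$ and changes sign at one of them. Let
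\[
y_1<\dots<y_m
\]
be its zeros up to and including the first sign change. The main theorem of~\cite{AFP} says that $n^{-1}|\Af|\pto\alpha(y_1)$ if $f'(y_1)<0$. That hypothesis forces $m=1$.

If $m\ge2$, the outcome depends on the weights at the scale $n^{-1/2}$, and we need a version of $f$ for finite $n$. Let the seed probability be $p_n\to p$. Call $v$ \emph{heavy} if $w_v>\log^2n$, and \emph{light} otherwise. Let $\eta_n\ell_n$ be the total weight of the heavy vertices. Regular weights are uniformly integrable, so $\eta_n\to0$. For light $v$, let $N_v$ be its number of heavy neighbours. For $y\ge\eta_n$ set
\begin{align*}
Q_v(y)&=p_n+(1-p_n)\,\PP\big(N_v+\Po(w_v(y-\eta_n))\ge r\big),\\
f_n(y)&=\eta_n+\ell_n^{-1}\sum_{v\text{ light}}w_vQ_v(y)-y,
\end{align*}
where the Poisson variable is independent of $N_v$. If there are no heavy vertices, then $f_n$ is just $f$ computed from $p_n$ and the empirical weight distribution. Fix disjoint closed intervals $K_1,\dots,K_m\subseteq[p/2,1]$ such that $K_j$ contains $y_j$ in its interior and no other zero of $f$. Put $c_j(n)=\sqrt n\,\min_{K_j}f_n$.

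\begin{theorem}\label{thm:CL}
Consider the Chung--Lu graph with regular weights and seed probability $p_n\to p\in(0,1)$. Suppose that $c_j(n)\to c_j\in[-\infty,\infty]$ for each $j<m$. Let $(Z_j)_{j<m}$ be a centred Gaussian vector with
\[
\operatorname{Cov}(Z_j,Z_k)=\frac{\EE\big[W^2H_p(Wy_j)(1-H_p(Wy_k))\big]}{(\EE W)^2}\qquad(j\le k).
\]
Let $J$ be the least $j<m$ with $Z_j+c_j<0$, and let $J=m$ if there is none. Then $n^{-1}|\Af|$ converges in distribution to $\alpha(y_J)$.
\end{theorem}

Every subsequence has a further subsequence along which the $c_j(n)$ converge, so the theorem describes all regular weight sequences. For $m=1$ it gives the law of large numbers whether or not $f'(y_1)$ vanishes; in the directed model this case is covered by~\cite{DMPR}. If $m\geq2$ and $c_1=0$, the process stops at $y_1$ with probability tending to $1/2$.

\begin{remark}
The second theorem of~\cite{AFP} concerns $p_n\to0$ and a Pareto variable $W$, with density proportional to $w^{-\beta}$ on $[x_0,\infty)$ and $2<\beta<3$. The Chung--Lu matrices converge to $w(x)w(y)/\EE W$, where $w$ is the quantile function of $W$. For $p=0$, the non-zero fixed points are the functions $\psi(wy)$ for which $y>0$ and $\EE[W\psi(Wy)]/(y\,\EE W)=1$. This ratio is a constant times $y^{\beta-3}\int_{x_0y}^\infty\psi(z)z^{1-\beta}dz$, so it decreases strictly from $\infty$ to $0$ and there is exactly one solution $\hat y$. By Theorem~\ref{thm:all}(a), $n^{-1}|\Af|$ is within $o_p(1)$ of $\{0,\EE\psi(W\hat y)\}$. The formula of~\cite{AFP} therefore holds whenever a linear outbreak occurs, whatever the maximum weight. See~\cite{AF,FKKM} for when this happens.
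\end{remark}

\subsection{Outline}

Section~\ref{sec:exposure} moves the randomness from the edges to independent real thresholds at the vertices. This is the idea of Sellke's construction~\cite{Sel}, combined with the sequential exposure used by Scalia-Tomba~\cite{ST} and in~\cite{JLTV}. Section~\ref{sec:all} proves Theorem~\ref{thm:all} by passing to a weak limit of the whole trajectory. Admissible paths play the role that the connected region of subsolutions plays, in finite dimensions, in~\cite{DMPR}. Section~\ref{sec:tame} proves Theorems~\ref{thm:tame} and~\ref{thm:example}; the mechanism in the latter resembles nucleation on lattices~\cite{AL}. Section~\ref{sec:window} proves Theorem~\ref{thm:window}. Section~\ref{sec:CL} proves Theorem~\ref{thm:CL} by reducing it to a first-crossing problem, as~\cite{ST} does for homogeneous populations. Two standard estimates are collected in Section~\ref{sec:aux}.

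\section{Sequential Exposure}\label{sec:exposure}

Here each vertex $v$ may have its own threshold $r_v\ge0$, the seeds being the vertices with $r_v=0$. For $\phi:[n]\to\mathbb R$ put $\Lambda\phi(v)=\sum_up_{vu}\phi(u)$.

We process infected vertices one at a time. Let $S_0=\emptyset$, and let $A_t$ be the set of vertices $v$ with at least $r_v$ neighbours in $S_t$. While $A_t\ne S_t$, we form $S_{t+1}$ by adding to $S_t$ the least vertex $v_{t+1}$ of $A_t\setminus S_t$. Always $S_t\subseteq A_t$. The procedure ends at time $t^*=|\Af|$, with $S_{t^*}=A_{t^*}=\Af$.

Let $\Pi_v$, $v\in[n]$, be independent Poisson processes of rate one on $(0,\infty)$. Let $\tau_v$ be the $r_v$th point of $\Pi_v$, with $\tau_v=0$ if $r_v=0$.

\begin{lemma}\label{lem:thresholds}
The graph $G(P_n)$ can be coupled with $(\Pi_v)$ and a random set $X\subseteq[n]$ so that $\PP(v\in X)\le\sum_up_{vu}^2$ for every $v$, and
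\begin{equation}\label{eq:sellke}
v\in A_t\iff\tau_v\le\Lambda\one_{S_t}(v)\qquad\text{for all } v\notin X,\ t\le t^*.
\end{equation}
If instead each pair $uv$ is joined by $\Po(p_{uv})$ edges, counted with multiplicity, then one can take $X=\emptyset$. In that case $\Af$ is the smallest set $A$ that contains $\{v:\tau_v\le\Lambda\one_A(v)\}$.
\end{lemma}

\begin{proof}
At step $t$ we reveal the edges between $v_t$ and all $v\notin S_t$. None of these pairs has been examined before. Let $\nu$ be the number of points of $\Pi_v$ in $(\Lambda\one_{S_{t-1}}(v),\Lambda\one_{S_t}(v)]$. So far $\Pi_v$ has been inspected only up to the left end of this interval. Given the past, these numbers are therefore independent for different $v$, and $\nu\sim\Po(x)$ with $x=p_{vv_t}$.

Declare the edge present if $\nu\ge1$. If $\nu=0$, declare it present with the probability that makes the total equal to $x$, using fresh randomness. This is possible since $1-e^{-x}\le x$. The edge indicator differs from $\nu$ with probability $x(1-e^{-x})\le x^2$, and in that case we put $v$ into $X$. Pairs that are never examined are decided independently at the end.

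If $v\notin X\cup S_t$, the number of neighbours of $v$ in $S_t$ equals the number of points of $\Pi_v$ up to $\Lambda\one_{S_t}(v)$, which gives~\eqref{eq:sellke}. If $v=v_s\notin X$ with $s\le t$, then both sides of~\eqref{eq:sellke} were already true at time $s-1$, and they remain true.

For the multigraph, use $\nu$ itself as the number of edges. Then $\Af=\{v:\tau_v\le\Lambda\one_{\Af}(v)\}$. By induction on $t$, any set $A$ as in the statement contains $S_t$.
\end{proof}

We apply the lemma conditionally on the thresholds $r_v$. In our process $r_v=0$ with probability $p$ and $r_v=r$ otherwise, so the $\tau_v$ are independent with distribution function $H_p$. This function is 1-Lipschitz on $[0,\infty)$. Since $1-\psi(s)=e^{-s}\sum_{j<r}s^j/j!$, we have $1-H_p(s+\delta)\ge e^{-\delta}(1-H_p(s))$ for $s,\delta\ge0$. Hence
\begin{gather}
\PP(\tau_v\le s+\delta\mid\tau_v>s)\le\delta,\label{eq:hazard}\\
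H_p(s+\delta)\le H_q(s)\qquad\text{if }1-q=e^{-\delta}(1-p).\label{eq:shift}
\end{gather}

We will also use the following fact several times. Since $\|Te\|_1=\int d(x)e(x)\,dx$ for $e\ge0$, and $d\in L^1$,
\begin{equation}\label{eq:UI}
\|Te\|_1\to0\quad\text{as }\|e\|_1\to0,\text{ uniformly over }e:[0,1]\to[0,1].
\end{equation}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

\subsection{Every Limit is Accessible}\label{sec:parta}

We identify a vertex $v$ with the set $I_v$. Functions on $[n]$ become step functions on $[0,1]$, and on these $\Lambda=T_n$.

\begin{claim}\label{clm:X}
If $P_n\to\kappa$, then $\EE|X|=o(n)$.
\end{claim}

\begin{proof}
Let $m_v=\max_up_{vu}$ and $d_v=\sum_up_{vu}$. Let $\sigma:[n]\to\{-1,1\}$ consist of independent uniform signs. Conditioning on the sign that multiplies the largest entry, Jensen's inequality gives $\EE|\Lambda\sigma(v)|\ge m_v$. By~\eqref{eq:cut}, for every $M$,
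\[
\frac1n\sum_vm_v\le\EE\|T_n\sigma\|_1\le\EE\|T\sigma\|_1+o(1)\le\|(\kappa-M)_+\|_1+\frac M{\sqrt n}+o(1).
\]
The last step is a second moment bound for the kernel $\min\{\kappa,M\}$. Thus $\sum_vm_v=o(n)$, while $\sum_vd_v=O(n)$. As $\PP(v\in X)\le\min\{1,m_vd_v\}\le\sqrt{m_vd_v}$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For functions with values in $[0,1]$, write $g^n\rightharpoonup g$ if $\int\phi g^n\to\int\phi g$ for all $\phi\in L^1$. Every sequence has a convergent subsequence, and inequalities pass to the limit. If $g^n\rightharpoonup g$, then $Tg^n\to Tg$ almost everywhere, with $Tg^n\le d$. Together with~\eqref{eq:cut}, this shows that
\begin{equation}\label{eq:compact}
g^n\rightharpoonup g\quad\Longrightarrow\quad\|T_ng^n-Tg\|_1\to0 .
\end{equation}

Let $\tau^n$ be the step function formed by the $\tau_v$. For bounded $\phi$ and $s\ge0$, the integral $\int\phi\,\one[\tau^n\le s]$ has mean $H_{p_n}(s)\int\phi$ and variance at most $\|\phi\|_\infty^2/n$. Place all the processes on one probability space, and use a countable $L^1$-dense family of bounded $\phi$. Then every subsequence has a further subsequence along which, almost surely,
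\begin{equation}\label{eq:typical}
|X|/n\to0\qquad\text{and}\qquad\one[\tau^n\le s]\rightharpoonup H_p(s)\ \text{ for all rational }s\ge0 .
\end{equation}
Fix an outcome that satisfies~\eqref{eq:typical}. It suffices to show that every limit point of $n^{-1}|\Af|$ lies in $R(\kappa,p)$.

We first note that
\begin{equation}\label{eq:young}
0\le b_n\to b\ \text{ in }L^1\quad\Longrightarrow\quad\one[\tau^n\le b_n]\rightharpoonup H_p(b).
\end{equation}
If $b_n=b$ takes finitely many rational values, this follows from~\eqref{eq:typical}. In general, given a rational $\eps>0$, choose such a function $b'\geq0$ with $|b-b'|\le\eps/2$ outside a set of measure $\eps$. For large $n$ we have $(b'-\eps)_+\le b_n\le b'+\eps$ outside a set of measure $2\eps$. Since $H_p$ is 1-Lipschitz, letting $\eps\to0$ gives~\eqref{eq:young}.

For $t\in[0,1]$, let $g^n_t$ be the indicator function of $S_{\min\{\lfloor tn\rfloor,t^*\}}$. These functions increase with $t$, and $\|g^n_t-g^n_s\|_1\le|t-s|+1/n$. Pass to a subsequence along which $g^n_t$ converges for all rational $t$. By the last bound, $g_t^n\rightharpoonup g_t$ for every $t$, where $(g_t)$ is non-decreasing and 1-Lipschitz in $L^1$, and $g_0=0$. By~\eqref{eq:sellke}, outside $X$ we have
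\[
g^n_t\le\one[\tau^n\le T_ng^n_t],
\]
with equality for $t=1$. By~\eqref{eq:compact} and~\eqref{eq:young}, $g_t\le H_p(Tg_t)$, with equality for $t=1$. Hence $g_1$ is an accessible fixed point, and $n^{-1}|\Af|=\int g_1^n\to\int g_1$. This proves part~(a).\qed

\subsection{Every Accessible Fixed Point Occurs}

We will replace a small part of the kernel by an external source of infection. The source will be strong enough to carry the process to a prescribed fixed point, but no further.

\begin{lemma}\label{lem:gap}
Let $w\ge0$ be a function and let $M>0$. Let $(e_t)_{t\in[0,1]}$ be an $L^1$-continuous family of functions $[0,1]\to[0,1]$ with $e_0=0$. Suppose that $e_t\le M\|e_t\|_1$ and that $e_t$ vanishes outside $B_t=\{0<w<Te_t\}$. Then $e_t=0$ for all $t$.
\end{lemma}

\begin{proof}
For any $\eps>0$ we have $|B_t|\le|\{0<w\le\eps\}|+\|Te_t\|_1/\eps$. By~\eqref{eq:UI}, there is $c>0$ such that $|B_t|<1/M$ whenever $\|e_t\|_1<c$. For such $t$, the inequality $\|e_t\|_1\le M|B_t|\,\|e_t\|_1$ forces $e_t=0$. So the continuous function $\|e_t\|_1$ starts at $0$ and avoids $(0,c)$.
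\end{proof}

Let $(g_t)$ be an admissible path that ends at a fixed point $g$ with $\int g=z$. We may assume that $\kappa\neq0$. For $M\ge2$ put
\[
\kappa'=(1-1/M)\min\{\kappa,M\},\qquad\kappa''=\kappa-\kappa'\ge\kappa/M,\qquad a=T''g .
\]
As $g\ge p>0$, we have $\int a>0$. Moreover $\|a\|_1\le\|\kappa''\|_1\to0$ as $M\to\infty$.

\begin{claim}\label{clm:field}
Every $h:[0,1]\to[0,1]$ with $h\ge H_p(T'h+a)$ satisfies $h\ge g$.
\end{claim}

\begin{proof}
It is enough to treat the least such $h$, which is the limit of the iterates from $0$ and satisfies $h=H_p(T'h+a)$. Since $g$ solves the same equation, $h\le g$. Put $w=T''(g-h)$ and $e_t=(g_t-h)_+$.

Where $w=0$ we have $T(g-h)=0$, so $h=g$ and $e_t=0$. Next,
\[
Tg_t\le Th+Te_t=T'h+a-w+Te_t ,
\]
so $g_t\le h$ wherever $Te_t\le w$. Finally, $Tg_t\le T'h+T'e_t+a$ gives $e_t\le T'e_t\le M\|e_t\|_1$. By Lemma~\ref{lem:gap}, $e_1=0$.
\end{proof}

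The source $a$ will be supplied by a small set of hubs. Let $U=[0,\gamma]$ and define a symmetric kernel by
\[
\kappa_\gamma(x,y)=(1-\gamma)\cdot\begin{cases}\kappa'(x,y),&x,y\notin U,\\ a(x)/\gamma,&x\notin U,\ y\in U,\\0,&x,y\in U.\end{cases}
\]
Then $\limsup_{\gamma\to0}\|\kappa_\gamma-\kappa\|_1\le3\|\kappa''\|_1$.

Let $(\tilde g_t)$ be an admissible path for $\kappa_\gamma$, and put $e_t=(\tilde g_t-g)_+\one_{U^c}$. Outside $U$,
\[
T_\gamma\tilde g_t\le(1-\gamma)(T'g+T'e_t+a)\le Tg-\gamma Tg+T'e_t .
\]
Hence $e_t\le(T'e_t-\gamma Tg)_+$. Where $Tg=0$ we have $d=0$, and so $e_t=0$. Lemma~\ref{lem:gap} with $w=\gamma Tg$ yields $e_1=0$. Therefore $\sup R(\kappa_\gamma,p)\le z+\gamma$.

Now let $h_\gamma$ be the least fixed point for $\kappa_\gamma$. Since $h_\gamma\ge p$, on $U$ we have
\[
h_\gamma\ge\theta_\gamma:=H_p\Big((1-\gamma)\frac p\gamma\int_{U^c}a\Big),
\]
and $\theta_\gamma\to1$ as $\gamma\to0$. Outside $U$, therefore, $h_\gamma\ge H_p\big((1-\gamma)(T'(\one_{U^c}h_\gamma)+\theta_\gamma a)\big)$. By Fatou's lemma, $h=\liminf_{k\to\infty}h_{1/k}$ satisfies $h\ge H_p(T'h+a)$. Claim~\ref{clm:field} and Fatou's lemma give $\liminf_k\min R(\kappa_{1/k},p)\ge z$.

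We thus obtain kernels $\kappa^{(M)}\to\kappa$ in $L^1$ with $R(\kappa^{(M)},p)\subseteq[z-1/M,z+1/M]$. Choose matrices $P_n^{(M)}\to\kappa^{(M)}$, and let $M(n)\to\infty$ sufficiently slowly. Then $P_n^{(M(n))}\to\kappa$, and part~(a) for the kernels $\kappa^{(M)}$ shows that $n^{-1}|\Af|\pto z$. This proves part~(b).\qed

\section{Tame Kernels and a Counterexample}\label{sec:tame}

\subsection{Proof of Theorem~\ref{thm:tame}}

Take any $P_n\to\kappa$. With a fixed seed probability $q>p$, Theorem~\ref{thm:all}(a) gives $n^{-1}|\Af|\ge\rho(p+)-o_p(1)$. The same then holds with seed probability $p_n$, if $p_n\downarrow p$ slowly enough. Applying Theorem~\ref{thm:all}(a) to $(p_n)$, we get $\sup R(\kappa,p)\ge\rho(p+)$.

For the reverse inequality, fix $q\in(p,1)$ and an admissible path $(g_t)$ for $p$. We show that $g_1\le\hat g_q$. By continuity, it suffices to prove that $e=(g_t-\hat g_q)_+$ vanishes whenever $\|e\|_1$ is below a positive constant independent of $t$.

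Define $\delta>0$ by $1-q=e^{-\delta}(1-p)$, and put
\[
B=\{Te>\delta\},\qquad D=1-\psi(qd)>0 .
\]
Outside $B$, inequality~\eqref{eq:shift} gives $g_t\le H_p(T\hat g_q+\delta)\le\hat g_q$. Also $T\hat g_q\ge qd$, so $1-\hat g_q\le D$. Thus $e\le D\one_B$, and
\begin{equation}\label{eq:dense}
\delta\int_BD\le\int_BD\cdot Te\le\iint_{B\times B}\kappa(x,y)D(x)D(y)\,dx\,dy .
\end{equation}

Choose $K$ so that $s(1-\psi(qs))\le\delta/8$ for all $s\ge K$. For each $x$,
\[
\int\kappa(x,y)D(y)\,\one\big[d(y)\ge\max\{K,d(x)\}\big]\,dy\le d(x)\big(1-\psi(q\max\{K,d(x)\})\big)\le\frac\delta8 .
\]
By symmetry, the pairs with $\max\{d(x),d(y)\}>K$ contribute at most $\frac\delta4\int_BD$ to the right-hand side of~\eqref{eq:dense}. Put $B'=B\cap\{d\le K\}$. By the Cauchy--Schwarz inequality and $D\le1$, the other pairs contribute at most $\|\kappa\one_{B'\times B'}\|_2\int_BD$.

If $\|e\|_1$ is small, then $|B|$ is small by~\eqref{eq:UI}, and tameness gives $\|\kappa\one_{B'\times B'}\|_2\le\delta/4$. Then~\eqref{eq:dense} forces $|B|=0$, so $e=0$. Hence $\sup R(\kappa,p)\le\rho(q)$, and we let $q\downarrow p$. The last assertion of the theorem follows from Theorem~\ref{thm:all} and the left-continuity of $\rho$.\qed

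\begin{remark}
Lemma~\ref{lem:thresholds} and Section~\ref{sec:parta} apply equally to directed graphs with independent arcs, where $p_{vu}$ is the probability of an arc from $u$ to $v$ and $\kappa$ need not be symmetric. They also allow thresholds $r_v\ge0$ whose step functions converge in measure to a function $r(x)$; at the point $x$ one replaces $\psi(s)$ by $\PP(\Po(s)\ge r(x))$. So Theorem~\ref{thm:all}(a) holds for directed graphs with type-dependent thresholds, as considered in~\cite{DL}. For $\kappa\in L^2$ so does the identity $\sup R(\kappa,p)=\rho(p+)$, since one can take $D=1$ and $B'=B$ above.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:example}}

Let $c=32r$, $p_0=1/(162c^2)$, and $V_k=(2^{-k},2^{-k+1}]$ for $k\ge1$. Let $\kappa=c2^{k+1}$ on $V_k\times V_{k+1}$ and on $V_{k+1}\times V_k$, and let $\kappa=0$ elsewhere. Then $d\le3c$, and $\int\kappa^s=2\sum_k(c2^{k+1})^s2^{-2k-1}$ is finite for $s<2$.

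Fix $p\le p_0$ and put $M=40/p$. Let $U_k$ be the set of vertices with type in $V_k$, and let $n_k=n2^{-k}$. Let $k_0$ be the largest $k$ with $n_k\ge M$. Then $n_{k_0}<2M$ and $\sum_{k\le k_0}1/n_k\le2/M$. For $k<k_0$, edges between $U_k$ and $U_{k+1}$ have probability $c/n_{k+1}\le1/2$.

\emph{A large outbreak.} By Chebyshev's inequality, with probability at least $1-8/M\geq3/4$ we have $|U_k|\ge n_k/2$ for all $k\le k_0$. Condition on such types. With probability at least $p^M$, a prescribed set $Y_{k_0}$ of $\lceil n_{k_0}/4\rceil$ vertices of $U_{k_0}$ consists of seeds. For $k<k_0$, let $Y_k$ be the set of vertices of $U_k$ with at least $r$ neighbours in $Y_{k+1}$.

Suppose that $|Y_{k+1}|\ge n_{k+1}/4$. Each vertex of $U_k$ then has at least $8r$ neighbours in $Y_{k+1}$ in expectation. By Chebyshev's inequality it belongs to $Y_k$ with probability at least $3/4$, and these events are independent. Hence $|Y_k|\ge|U_k|/2\ge n_k/4$, except with probability at most $4/|U_k|\le8/n_k$. The failure probabilities sum to at most $16/M\le1/2$. Since $n_1/4=n/8$, we get $\PP(|\Af|\ge n/8)\ge\frac38p^M$.

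\emph{A small outbreak.} With probability $(1-2^{-k_0})^n\ge e^{-4M}$, all $U_k$ with $k>k_0$ are empty. Condition on this event. Since $1-e^{-2x}\ge x$ for $0\le x\le1/2$, the graph can be embedded in a Poisson multigraph with means $2p_{uv}$, to which we apply Lemma~\ref{lem:thresholds}.

Let $b=18cp$ and $A=\{v:\tau_v\le b\}$. We have $H_p(b)\le p+b^2/2\le2p$. So for large $n$ the variable $|A\cap U_k|$ is binomial with mean at most $\frac52pn_k$. By Chebyshev's inequality, $|A\cap U_k|\le3pn_k$ for all $k\le k_0$, except with probability at most $20/(pM)=1/2$. In that case every vertex $v$ satisfies
\[
\sum_{u\in A}2p_{vu}\le6cp+12cp=b .
\]
Lemma~\ref{lem:thresholds} then gives $\Af\subseteq A$. Hence $\PP(|\Af|\le3pn)\ge\frac12e^{-4M}$.\qed

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

\subsection{Preparations}

Put $\lambda_{ij}=\kappa(x_i,x_j)/n$ for $i\ne j$, and $\lambda_{ii}=0$. As $\kappa\in L^2$, w.h.p.\ all $\lambda_{ij}\le1$, and $\sum_{i,j}\lambda_{ij}^2=O_p(1)$. We apply Lemma~\ref{lem:change} conditionally on the types. It shows that an event that holds w.h.p.\ for the Poisson multigraph with means $\lambda_{ij}$ also holds w.h.p.\ for $G(n,\kappa)$. For part~(a) we therefore work with this multigraph, with $\Lambda=(\lambda_{ij})$, and with the description of $\Af$ in Lemma~\ref{lem:thresholds}.

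Write $H=H_{p_n}$ and $\delta=\eps_n/2$. For vectors we use the norm $\|u\|^2=n^{-1}\sum_iu(i)^2$. A function $b$ on $[0,1]$ is also viewed as the vector $(b(x_i))_i$.

The next lemma is the heart of the proof. It says that a margin $\delta\gg n^{-1/2}$ stops noise of size $n^{-1/2}$ from being amplified, however many rounds the process takes.

\begin{lemma}\label{lem:stable}
Let $\xi\ge0$ and $u_0=0,u_1,u_2,\dots$ be random vectors such that $\|\xi\|=O_p(n^{-1/2})$ and
\[
0\le u_{k+1}\le(\Lambda u_k+\xi-\delta)_+\qquad\text{for all }k.
\]
Then w.h.p.\ $\sup_k\|u_k\|\le2\|\xi\|$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. The sum of the $\lambda_{ij}^2$ with $\lambda_{ij}>M/n$ has mean at most $\int\kappa^2\one[\kappa>M]$. Choose $M$ so that this sum is at most $1/8$ with probability at least $1-\eta$. On that event, every $B\subseteq[n]$ satisfies
\[
\sum_{i\in B}\sum_j\lambda_{ij}^2\le M^2|B|/n+1/8 .
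\]
The operator norm is at most the Frobenius norm. Hence $\|\Lambda u\|\le(M+1)\|u\|$ for all $u$, and $\|\one_B\Lambda u\|\le\frac12\|u\|$ whenever $|B|\le n/(8M^2)$.

W.h.p.\ we also have $(2M+3)^2\|\xi\|^2/\delta^2\le1/(8M^2)$. Suppose that $\|u_k\|\le2\|\xi\|$, and let $B=\{\Lambda u_k+\xi>\delta\}$. Then $|B|/n\le\|\Lambda u_k+\xi\|^2/\delta^2\le1/(8M^2)$. As $u_{k+1}$ vanishes outside $B$,
\[
\|u_{k+1}\|\le\|\one_B\Lambda u_k\|+\|\xi\|\le2\|\xi\| .
\]
The lemma follows by induction, since $\eta$ was arbitrary.
\end{proof}

We also need a bound on the noise. Let $0\le b_0\le b_1\le\cdots$ be deterministic functions on $[0,1]$, which may depend on $n$. Put
\begin{equation}\label{eq:noise}
C_k=\{j:\tau_j\le b_k(x_j)\},\qquad\xi(i)=\sup_k\big|\Lambda\one_{C_k}(i)-T(H(b_k))(x_i)\big| .
\end{equation}
Given $x_i$, the variable $\Lambda\one_{C_k}(i)$ is a sum of independent terms with total mean $(1-1/n)T(H(b_k))(x_i)$. Apply Lemma~\ref{lem:max} with $a_j=\lambda_{ij}$ and $\sigma_j=\inf\{k:j\in C_k\}$. This gives
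\begin{equation}\label{eq:noisebound}
\EE\|\xi\|^2\le\frac{32\|\kappa\|_2^2}n+\frac{2\|d\|_2^2}{n^2}=O(1/n),
\end{equation}
uniformly in the choice of the $b_k$.

\subsection{The Upper Bound}

Define $q\le p_n+\delta$ by $1-q=e^{-\delta}(1-p_n)$, and let $b=T\hat g_q+\delta$. By~\eqref{eq:shift}, $H(b)\le\hat g_q$, and so $T(H(b))\le b-\delta$. Let $\xi$ be as in~\eqref{eq:noise} for the constant sequence $b_k=b$. Put $u_0=0$ and
\[
B_k=\{i:\tau_i\le b(x_i)+u_k(i)\},\qquad u_{k+1}=(\Lambda\one_{B_k}-b)_+ .
\]
Both sequences are non-decreasing, and $B_{n+1}=B_n$. Thus $B_n$ contains $\{\tau\le\Lambda\one_{B_n}\}$, and so $\Af\subseteq B_n$.

Let $\cF_k$ be generated by the types and $B_0,\dots,B_k$. It determines $u_1,\dots,u_{k+1}$. Given $\cF_k$, the thresholds of the vertices $i\notin B_k$ are independent and are conditioned only to exceed $b(x_i)+u_k(i)$. By~\eqref{eq:hazard},
\[
\pi_k(i):=\PP(i\in B_{k+1}\setminus B_k\mid\cF_k)\le u_{k+1}(i)-u_k(i).
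\]
Hence the martingale $M_k=\one_{B_k}-\one_{B_0}-\sum_{l<k}\pi_l$ satisfies
\begin{equation}\label{eq:doob}
\one_{B_k}\le\one_{B_0}+u_k+M_k .
\end{equation}
Given the types, its coordinates are orthogonal. Each has second moment at most $\sum_l\EE\pi_l(i)\le1$. By Doob's inequality, $\xi'(i)=\sup_k|\Lambda M_k(i)|$ satisfies $\EE\|\xi'\|^2\le4\|\kappa\|_2^2/n$.

Applying $\Lambda$ to~\eqref{eq:doob}, and using $\Lambda\one_{B_0}\le b-\delta+\xi$, we obtain
\[
u_{k+1}\le(\Lambda u_k+\xi+\xi'-\delta)_+ .
\]
By Lemma~\ref{lem:stable}, $\|u_n\|=O_p(n^{-1/2})$. The average of the coordinates of $M_n$ is $O_p(n^{-1/2})$, and $|B_0|$ is binomial with mean $n\int H(b)\le n\rho(q)$. Averaging~\eqref{eq:doob} with $k=n$ gives $n^{-1}|\Af|\le\rho(q)+O_p(n^{-1/2})$. This is the upper bound in~(a).

\subsection{The Lower Bound}

Now define $q$ by $1-q=e^{\delta}(1-p_n)$. For large $n$ we have $q\ge p_n-2\delta>0$. Let $h_0=0$ and $h_{k+1}=H_q(Th_k)$, and put $b_k=(Th_k-\delta)_+$. By~\eqref{eq:shift}, with the roles of the two probabilities exchanged,
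\begin{equation}\label{eq:chain}
h_{k+1}\le H_q(b_k+\delta)\le H(b_k),\qquad\text{so}\qquad b_{k+1}\le\big(T(H(b_k))-\delta\big)_+ .
\end{equation}
Let $C_k$ and $\xi$ be as in~\eqref{eq:noise}. Let $\cF$ be generated by the types and $\Af$, and put
\[
u_k=(b_k-\Lambda\one_{\Af})_+,\qquad\bar\xi=\EE[\xi\mid\cF].
\]

Given the types, the event $\Af=A$ is the intersection of two events. The first says that the process restricted to $A$ infects all of $A$, and it depends only on $(\tau_i)_{i\in A}$. The second says that $\tau_i>\Lambda\one_A(i)$ for all $i\notin A$. So, given $\cF$, the threshold of a vertex $i\notin\Af$ is conditioned only to exceed $\Lambda\one_{\Af}(i)$. By~\eqref{eq:hazard},
\begin{equation}\label{eq:condexp}
\EE[\one_{C_k}\mid\cF]\le\one_{\Af}+u_k .
\end{equation}
Since $\Lambda$ is $\cF$-measurable, applying it gives $T(H(b_k))-\bar\xi\le\Lambda\one_{\Af}+\Lambda u_k$. With~\eqref{eq:chain}, this yields
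\[
u_{k+1}\le(\Lambda u_k+\bar\xi-\delta)_+ .
\]
Here $u_0=0$, and $\EE\|\bar\xi\|^2=O(1/n)$ by~\eqref{eq:noisebound} and Jensen's inequality. Lemma~\ref{lem:stable} gives $\sup_k\|u_k\|=O_p(n^{-1/2})$.

Choose a deterministic $k=k(n)$ with $\int h_{k+1}\ge\rho(q)-1/n$. By~\eqref{eq:chain}, $|C_k|$ is binomial with mean at least $n\rho(q)-1$. Its conditional expectation given $\cF$ has the same mean and variance at most $n$. Averaging~\eqref{eq:condexp} gives $n^{-1}|\Af|\ge\rho(q)-O_p(n^{-1/2})$, which completes the proof of~(a).

\subsection{The Width of the Window}

Let $\mathcal E_n$ be one of the two events in~(b), and write $\PP_q$ for the law of the process on $G(n,\kappa)$ with seed probability $q$. Suppose that $\PP_{p_n}(\mathcal E_n)\to0$ along a subsequence. By Lemma~\ref{lem:change}, for $q=p\pm2\eps_n$,
\[
\PP_q(\mathcal E_n)^2\le\PP_{p_n}(\mathcal E_n)\exp\Big(\frac{n(q-p_n)^2}{p_n(1-p_n)}\Big).
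\]
The right-hand side tends to $0$ along the subsequence if $\sqrt n\,\eps_n\to\infty$ slowly enough. But by~(a), the first event holds w.h.p.\ for $q=p-2\eps_n$, and the second holds w.h.p.\ for $q=p+2\eps_n$. This contradiction proves~(b).\qed

\section{Proof of Theorem~\ref{thm:CL}}\label{sec:CL}

\subsection{Reduction to a First Crossing}

For large $n$, a heavy vertex is joined to each light vertex $v$ with probability at least $w_v\log^2n/\ell_n$. Its number of light seed neighbours is a sum of independent indicators with mean at least $p_n(1-\eta_n)\log^2n$. By the Chernoff bound and a union bound, w.h.p.\ all heavy vertices become infected. We may therefore add them to the seeds, since w.h.p.\ this does not change $\Af$.

What remains is a process on the light vertices, in which $r_v=0$ for a seed and $r_v=(r-N_v)_+$ otherwise. These thresholds are independent of each other and of the edges between light vertices, whose probabilities are $w_uw_v/\ell_n$. Apply Lemma~\ref{lem:thresholds} to this process. From now on all sums run over light vertices.

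The variables $\sigma_v=\eta_n+\tau_v/w_v$ are independent, and $\PP(\sigma_v\le y)=Q_v(y)$ for $y\ge\eta_n$. Put
\[
y(t)=\eta_n+\ell_n^{-1}\sum_{v\in S_t}w_v,\qquad y^*=y(t^*),\qquad Y_n(y)=\eta_n+\ell_n^{-1}\sum_vw_v\one[\sigma_v\le y]-y .
\]
By~\eqref{eq:sellke}, a vertex $v\notin X$ lies in $A_t$ exactly when $\sigma_v\le y(t)$. Moreover $\EE|X|\le\ell_n^{-2}(\sum_vw_v^2)^2\le\log^4n$. So w.h.p., for all $t\le t^*$,
\[
\Big|Y_n(y(t))-\ell_n^{-1}\sum_{v\in A_t\setminus S_t}w_v\Big|\le n^{-3/4}.
\]
The steps of $y(t)$ are at most $\log^2n/\ell_n$, and $Y_n(y)+y$ is non-decreasing. Hence w.h.p.
\begin{equation}\label{eq:crossing}
Y_n\ge-2n^{-3/4}\ \text{ on }[\eta_n,y^*],\qquad Y_n(y^*)\le n^{-3/4}.
\end{equation}

\subsection{First and Second Order Approximations}

Both $N_v$ and $\Po(w_v\eta_n)$ are non-zero with probability at most $w_v\eta_n$. Therefore
\begin{equation}\label{eq:Qv}
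|Q_v(y)-H_p(w_vy)|\le|p_n-p|+\min\{1,w_v\eta_n\}.
\end{equation}
By regularity of the weights, $f_n\to f$ and $n^{-1}\sum_vQ_v\to\alpha$, uniformly on $[\eta_n,1]$. Apply Lemma~\ref{lem:max}, first with $a_v=w_v/\ell_n$ and then with $a_v=1/n$. This gives
\begin{equation}\label{eq:uniform}
\sup_{[\eta_n,1]}|Y_n-f|\pto0,\qquad\sup_{y\in[\eta_n,1]}\Big|n^{-1}\sum_v\one[\sigma_v\le y]-\alpha(y)\Big|\pto0 .
\end{equation}
Since $f$ is negative just to the right of $y_m$, \eqref{eq:crossing} and~\eqref{eq:uniform} show that $y^*$ is within $o_p(1)$ of $\{y_1,\dots,y_m\}$. There are $o(n)$ heavy vertices, so also
\begin{equation}\label{eq:size}
n^{-1}|\Af|=\alpha(y^*)+o_p(1).
\end{equation}

Now let $\zeta_n=\sqrt n\,(Y_n-f_n)$. For $y\in[p/2,1]$ and large $n$ we have $y-\eta_n\ge p/4$, and so
\[
1-Q_v(y)\le1-\psi(w_vp/4),\qquad0\le Q_v'(y)\le w_v\big(1-\psi(w_vp/4)\big).
\]
Both bounds decay exponentially in $w_v$. This is why no second moment of the weights is needed. For $y\le y'$ in $[p/2,1]$,
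\[
\operatorname{Cov}(\zeta_n(y),\zeta_n(y'))=\frac n{\ell_n^2}\sum_vw_v^2\,Q_v(y)(1-Q_v(y')).
\]
The summands are uniformly bounded, and uniformly small for large $w_v$. By~\eqref{eq:Qv} and weak convergence, the covariances at the points $y_j$ tend to those in the theorem. Each $\zeta_n(y)$ is a sum of independent centred terms of size $O(\log^2n/\sqrt n)$. By Lindeberg's theorem, $(\zeta_n(y_j))_{j<m}$ converges in distribution to $(Z_j)_{j<m}$.

Lemma~\ref{lem:max} with $a_v=\sqrt n\,\ell_n^{-1}w_v\one[y<\sigma_v\le y']$ also gives
\begin{equation}\label{eq:equi}
\EE\sup_{z\in[y,y']}|\zeta_n(z)-\zeta_n(y)|^2\le\frac{16n}{\ell_n^2}\sum_vw_v^2\big(Q_v(y')-Q_v(y)\big)=O(y'-y).
\end{equation}

\subsection{Conclusion}

Let $j<m$. On $K_j$, the function $f$ is positive except at $y_j$. So $\min_{K_j}f_n\to0$, whereas $f_n$ is eventually bounded below by a positive constant on the part of $K_j$ outside any fixed neighbourhood of $y_j$. By~\eqref{eq:equi}, $\sup_{K_j}|\zeta_n|=O_p(1)$. Hence w.h.p.\ the infima of $Y_n$ and of $f_n$ over $K_j$ equal their infima over that neighbourhood. Shrinking the neighbourhood and using~\eqref{eq:equi} again, we get
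\[
\sqrt n\,\inf_{K_j}Y_n=c_j(n)+\zeta_n(y_j)+o_p(1).
\]

Fix $\eps>0$. Up to an event of probability $o(1)$, \eqref{eq:crossing} has two consequences. If $c_j(n)+\zeta_n(y_j)<-\eps$, then $y^*\le\max K_j$. If $c_j(n)+\zeta_n(y_j)>\eps$, then $y^*\notin K_j$. Each $Z_j$ has positive variance, so $\PP(|Z_j+c_j|\le\eps)\to0$ as $\eps\to0$. It follows that $y^*$ converges in distribution to $y_J$, and~\eqref{eq:size} completes the proof.\qed

\section{Auxiliary Lemmas}\label{sec:aux}

\begin{lemma}\label{lem:max}
Let $(a_j,\sigma_j)$ be finitely many independent pairs of random variables, with $\EE a_j^2<\infty$ and $\sigma_j\in[0,\infty]$. Then
\[
\EE\sup_{t\ge0}\Big|\sum_j\big(a_j\one[\sigma_j\le t]-\EE\,a_j\one[\sigma_j\le t]\big)\Big|^2\le16\sum_j\EE a_j^2 .
\]
\end{lemma}

\begin{proof}
By symmetrisation, the left-hand side is at most $4\,\EE\sup_t|\sum_j\epsilon_ja_j\one[\sigma_j\le t]|^2$, where the $\epsilon_j$ are independent uniform signs. Condition on the pairs and order them by $\sigma_j$. The sums are then partial sums of independent centred variables. Doob's inequality bounds the conditional expectation of the supremum by $4\sum_ja_j^2$.
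\end{proof}

\begin{lemma}\label{lem:change}
Let $\mathbb P$ and $\mathbb Q$ be finite product measures, and let $\mathcal E$ be an event.
\begin{enumerate}
\item[(i)] If the factors are $\mathrm{Bernoulli}(x_e)$ under $\mathbb P$ and $\Po(x_e)$ under $\mathbb Q$, then $\mathbb P(\mathcal E)^2\le\mathbb Q(\mathcal E)\exp(\sum_ex_e^2)$.
\item[(ii)] If there are $n$ factors, $\mathrm{Bernoulli}(q)$ under $\mathbb P$ and $\mathrm{Bernoulli}(p)$ under $\mathbb Q$, with $0<p<1$, then $\mathbb P(\mathcal E)^2\le\mathbb Q(\mathcal E)\exp\big(n(q-p)^2/(p(1-p))\big)$.
\end{enumerate}
Both bounds remain valid if further factors, common to $\mathbb P$ and $\mathbb Q$, are added.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\mathbb P(\mathcal E)^2\le\mathbb Q(\mathcal E)\,\EE_{\mathbb Q}[(d\mathbb P/d\mathbb Q)^2]$. The expectation is a product over the factors. A factor contributes $e^{x_e}(1-x_e+x_e^2)\le e^{x_e^2}$ in~(i), and $1+(q-p)^2/(p(1-p))$ in~(ii). A common factor contributes $1$.
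\end{proof}

\end{document}
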